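\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Arg{\operatorname{Arg}}
\def\S{\mathcal{S}}
\begin{document}
\title{Quantum and Classical Partition Functions of a Class of non-Hermitian Hamiltonians: Sharp Bounds at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the $PT$-symmetric oscillators $H=p^2+x^{2M}(ix)^\epsilon$, Jones and Moreira found from the WKB approximation that the quantum partition function $Z$ approaches, at high temperature, a classical partition function $Z_{cl}$ defined on a complex contour. We prove that $Z_{cl}-\frac12\le Z\le Z_{cl}$ at every temperature, for every integer $M\ge1$ and every real $\epsilon\ge0$. Neither side can be improved by a constant. The lower bound follows from an explicit bound on each energy level. The upper bound extends the Golden--Thompson--Symanzik inequality to these complex potentials. It follows that the entropy and the specific heat attain their classical forms uniformly over the whole class.
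\end{abstract}

\section{Introduction}

Since the work of Bender and Boettcher~\cite{BB}, the standard examples of non-Hermitian Hamiltonians with real spectra have been the $PT$-symmetric oscillators~\cite{BBM}
\beq\label{H}
H=p^2+x^{2M}(ix)^\epsilon,\qquad M=1,2,\dots,\quad \epsilon\ge0 .
\eeq
We write $N=2M+\epsilon$ and $\mu=1/2+1/N$, and set $\hbar=k_B=1$. The eigenfunctions are required to decay along the rays $\arg x=-\pi/2\pm(M+1)\pi/(N+2)$. The energies $E_0,E_1,\dots$ were proved to be real and positive by Dorey, Dunning and Tateo~\cite{DDT} for $M=1$, by Shin~\cite{Shin} for integer $\epsilon$, and by Eremenko~\cite{E} for $M=2$. As noted in \cite{EG}, Shin's argument also covers non-integer $\epsilon\ge0$.

The thermodynamics of (\ref{H}) was studied by Jones and Moreira~\cite{JM}. Using WKB energies, they found that at high temperature $T=1/\beta$ the partition function $Z=\sum_ne^{-\beta E_n}$ approaches
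\beq\label{Zcl}
Z_{cl}=\frac1{2\pi}\int_{-\infty}^\infty\! dp\int_{\mathcal C} dx\,e^{-\beta H}
=\frac{\Gamma(1+1/N)\sin(M\pi/N)}{\sqrt\pi\,\beta^\mu}
=\Gamma(1+\mu)\Big(\frac T\Theta\Big)^{\mu}.
\eeq
Here $\mathcal C$ consists of the rays $\arg x=-\pi/2\pm M\pi/N$, traversed from left to right, and the last equality defines the characteristic temperature $\Theta$.

Much more is known about this limit. For integer $N$, rigorous asymptotics of the levels were obtained by Shin~\cite{Shin2}. For odd $N$, Ramond~\cite{R} has recently found an exact quantization condition and shown that the number of levels below $E$ differs from $(E/\Theta)^\mu$ by at most $\frac12+O(E^{-\mu})$, with a constant depending on $M$ and $N$. (He announces a sequel including the heat trace, which we have not seen.) For $M=1$ and integer $N$, Shu and Yang~\cite{SY} have expressed $Z$ through a nonlinear integral equation, which they solve numerically and expand at high temperature. These results do not give an explicit bound on $Z-Z_{cl}$ at a given temperature.

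For a Hermitian Hamiltonian $p^2+V(x)$ such a bound exists: the inequality of Golden, Thompson and Symanzik~\cite{GTS} states that $Z\le Z_{cl}$. Its proofs rest on Hermiticity, or on a positive weight in the path integral, and neither is available for (\ref{H}). Even for the $-x^4$ potential, where an equivalent Hermitian Hamiltonian is known~\cite{JMa}, that inequality gives a bound larger than (\ref{Zcl}), because of the anomalous linear term.

In this paper we prove that, \emph{for all $M\ge1$, all real $\epsilon\ge0$ and all $T>0$,}
\beq\label{main}
Z_{cl}(T)-\tfrac12\;\le\; Z(T)\;\le\; Z_{cl}(T),
\eeq
\emph{and that every level satisfies}
\beq\label{level}
E_n\le\Theta\,(n+1)^{1/\mu},\qquad n=0,1,2,\dots
\eeq

In Sec.~\ref{spec} we derive (\ref{level}) from an exact quantization condition. In Sec.~\ref{quantum} we deduce the lower bound in (\ref{main}), and show that at fixed $N$ the upper bound propagates from the value of $M$ nearest to $N/2$ to all smaller values. For that one value a path integral over real $x$ exists, and in Sec.~\ref{classical} we compare it, path by path, with the classical integral. Sec.~\ref{disc} discusses sharpness and the thermodynamic consequences.

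\section{Exact bounds for the spectrum}\label{spec}

For the harmonic oscillator $Z=1/(2\sinh\beta)$, $Z_{cl}=1/(2\beta)$ and $\Theta=2$, and the claims are elementary. We therefore fix $N>2$ and let $M$ vary from $1$ to $K=\lfloor N/2\rfloor$. Put
\[
\alpha=\frac{2\pi}{N+2},\qquad \omega=e^{i\alpha},\qquad \sigma=\frac\pi N=\mu\alpha .
\]
We write $n_M(E)$ for the number of levels not exceeding $E$, and $\nu_M(E)=(E/\Theta)^\mu$ for its classical counterpart. Then $\nu_M=\nu_h\sin M\sigma$, where $\nu_h$ refers to the Hermitian oscillator $p^2+|x|^N$.

We need Sibuya's theorem~\cite{Sib}, whose extension to real $N$ is set out in \cite{EG}. The equation $\phi''=(z^N+\lambda)\phi$ has a unique solution with
\[
\phi\sim z^{-N/4}\exp\Big(-\frac{2z^{1+N/2}}{N+2}\Big),\qquad \phi'\sim-z^{N/2}\phi,
\]
as $z\to\infty$ in $|\arg z|<3\alpha/2$. The functions $D_-(\lambda)=\phi(0,\lambda)$ and $D_+(\lambda)=-\phi'(0,\lambda)$ are entire of order $\mu<1$, and as $\lambda\to\infty$
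\beq\label{Dasym}
\log D_\pm=c\lambda^\mu\pm\tfrac14\log\lambda+o(1),\qquad
c=\frac{\Gamma(1+1/N)\Gamma(1-\mu)}{2\mu\sqrt\pi},
\eeq
uniformly in closed subsectors of $|\arg\lambda|<\pi$. The zeros of $D=D_+D_-$ are minus the levels of $p^2+|x|^N$.

For integer or half-integer $j$, the function $\phi_j=\omega^{j/2}\phi(\omega^{-j}z,\omega^{2j}E)$ solves $\phi_j''=((-1)^{2j}z^N+E)\phi_j$ and decays along $\arg z=j\alpha$. Write $[j,k]=(\phi_j\phi_k'-\phi_j'\phi_k)/2i$. With $z=ix$ and $a=(M+1)/2$, the energies of (\ref{H}) are the zeros of
\[
W_M(-E):=[-a,a].
\]
We use this definition for $0\le M\le K+1$. The behavior at infinity gives $W_0=1$, and rotating $z$ gives $[j,k]=W_{k-j-1}(-\omega^{j+k}E)$. The linear dependence of any three solutions then yields the standard relations~\cite{DT}
\begin{gather}
W_M(-E)\,\phi_{a-1}=\phi_{-a}+W_{M-1}(-\bar\omega E)\,\phi_a,\label{three}\\
W_M(\omega\lambda)W_M(\bar\omega\lambda)=1+W_{M-1}(\lambda)W_{M+1}(\lambda).\label{fusion}
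\end{gather}
Evaluating the Wronskian at $z=0$ gives, for real $\lambda$,
\beq\label{WD}
W_M(\lambda)=\Re\big[e^{-i\delta/2}D_+(e^{i\delta}\lambda)D_-(e^{-i\delta}\lambda)\big],\qquad \delta=\pi\,\frac{N-2M}{N+2}.
\eeq
An integration by parts turns the right-hand side into
\[
\cos(\delta/2)\int_0^\infty\big(|\phi'|^2+(z^N+\lambda)|\phi|^2\big)\,dz,\qquad \phi=\phi(z,e^{i\delta}\lambda),
\]
so $W_M>0$ for $\lambda\ge0$. Since $W_0=1$, we also get $W_M(0)=\sin(a\alpha)/\sin(\alpha/2)$. Finally, (\ref{Dasym}) and (\ref{WD}) show that
\beq\label{f}
f_M(\lambda):=\log W_M(\lambda)-2c\lambda^\mu\sin M\sigma\;\to\;0\qquad(\lambda\to+\infty).
\eeq
Whenever the energies are real, Hadamard's factorization gives
\beq\label{frep}
f_M(\lambda)=f_M(0)+\int_0^\infty\frac{\lambda\,(n_M(E)-\nu_M(E))}{E(E+\lambda)}\,dE .
\eeq

Consider first the Hermitian oscillator $p^2+|x|^N$, with $n$th eigenfunction $\psi_n$ and level $e_n$. In the allowed region let $Q=e_n-|x|^N$ and $d\xi=Q^{1/2}dx$. Then $w=Q^{1/4}\psi_n$ satisfies
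\[
\frac{d^2w}{d\xi^2}+\Big(1+\frac{5Q'^2}{16Q^3}-\frac{Q''}{4Q^2}\Big)w=0 .
\]
The bracket is at least 1 because $Q$ is concave. By Sturm's theorem every closed $\xi$-interval of length $\pi$ contains a zero of $w$. There are only $n$ zeros, and the total length is $\pi\nu_h(e_n)$, so
\beq\label{herm}
\nu_h(e_n)\le n+1 .
\eeq

We now show by induction on $M\le K$ that the energies are positive, that (\ref{f}) holds uniformly in closed subsectors of $|\arg\lambda|<\pi$, and that (\ref{level}) holds. If $\epsilon=0$ then $W_M=D$, and all three statements have been established, so let $\epsilon>0$.

The first step is a quantization condition. The reality argument is Shin's~\cite{Shin}, and the monotone phase is the one used by Ramond~\cite{R} for odd $N$. We give the derivation because it is needed for real $N$. Define
\[
A_\pm(E)=\omega^{\mp a}\,W_{M-1}(-\bar\omega E)\,D_\pm(\omega^{2a}E)^2,\qquad A_\pm^*(E)=\overline{A_\pm(\bar E)} .
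\]
Multiplying (\ref{three}) by $\phi_a$ at $z=0$ gives
\[
A_-(E)+D_-(\omega^{2a}E)D_-(\omega^{-2a}E)=W_M(-E)\,\phi_{a-1}(0)\,\phi_a(0),
\]
and the derivative of (\ref{three}) gives the analogous relation for $A_+$. Hence $A_\pm-A_\pm^*$ is divisible by $W_M(-E)$, and $A_\pm$ is negative at any real energy level.

By the induction hypothesis the zeros of $A_\pm$ lie on the rays $\arg E=\alpha$ and $\arg E=\delta$, in the upper half plane. Comparing Hadamard products factor by factor, $|A_\pm|\ne|A_\pm^*|$ off the real axis. The energies are therefore real, and hence positive. On $E\ge0$ the continuous phase $\Phi_\pm$ of $A_\pm$ starts at $\mp a\alpha\in(-\pi/2,\pi/2)$ and has positive derivative. So the zeros of $W_M$ are simple, and at each energy level $\Phi_\pm$ is a positive odd multiple of $\pi$.

Conversely, every such multiple is attained at a level. Indeed, (\ref{Dasym}) and the induction hypothesis give
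\beq\label{Phias}
\Phi_\pm(E)=\pi\nu_h\,\frac{\sin(M+1)\sigma+\sin(M-1)\sigma}{\cos\sigma}+o(1)=2\pi\nu_M(E)+o(1).
\eeq
If a multiple were missed, we would have $n_M-\nu_M\le-\frac12+o(1)$ for large $E$. By (\ref{frep}), $f_M$ would then tend to $-\infty$, contradicting (\ref{f}). Thus $\Phi_\pm(E_n)=(2n+1)\pi$. Averaging over the two signs,
\beq\label{qc}
\Phi(E_n)=(2n+1)\pi,\qquad \Phi(E):=\arg D(\omega^{M+1}E)+\arg W_{M-1}(e^{i(\pi-\alpha)}E),
\eeq
where each argument is the sum of the arguments of the Hadamard factors.

It follows that $n_M-\nu_M$ is bounded, so by (\ref{frep}) $\Im f_M$ is bounded in the cut plane. The functions $f_M(R\lambda)$, $R\geq1$, then form a normal family, and Vitali's theorem extends (\ref{f}) to closed subsectors.

The second step is to estimate the phase of a comparison spectrum. With $q=1/\mu$ and $0<\vartheta<\pi$, define $\mathcal R$ by
\beq\label{comp}
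\sum_{m=1}^\infty\arg\Big(1+e^{i\vartheta}\frac{\nu^q}{m^q}\Big)=\pi\nu\,\frac{\sin\mu\vartheta}{\cos\sigma}-\frac\vartheta2+\mathcal R(\vartheta,\nu).
\eeq
The first term on the right is the integral of the summand over $m>0$. As in (\ref{frep}), $\mathcal R$ is a bounded harmonic function of $\nu^qe^{i\vartheta}$. Its boundary value at $\vartheta=\pi$ is $\pi(\lfloor\nu\rfloor-\nu+\frac12)=\Arg(1-e^{-2\pi i\nu})$. For $\vartheta<\pi-\pi q/2=\alpha$ the summand continues analytically to $\Re m>0$, and the Abel--Plana formula gives
\[
\mathcal R=\int_0^\infty\frac{dt}{e^{2\pi t}-1}\,\log\left|\frac{(it)^q+\nu^qe^{i\vartheta}}{(it)^q+\nu^qe^{-i\vartheta}}\right|\ge0 .
\]
By continuity $\mathcal R\ge0$ at $\vartheta=\alpha$. The maximum principle in the sector $\alpha<\vartheta<\pi$ now gives
\beq\label{Rbound}
\mathcal R(\vartheta,\nu)\ge\Arg\big[1-\exp(-2\pi\nu e^{i(\mu\vartheta-\sigma)})\big],
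\eeq
since the right-hand side is bounded and harmonic, vanishes at $\vartheta=\alpha$, and equals $\mathcal R$ at $\vartheta=\pi$.

Choose $E$ so that $\nu_M(E)=m$ is a positive integer. By (\ref{qc}), the bound (\ref{level}) for $n=m-1$ is equivalent to $\Phi(E)\ge(2m-1)\pi$. By (\ref{herm}) and the induction hypothesis, each term of $\Phi$ is at least the corresponding sum (\ref{comp}). For the first term $\vartheta=(M+1)\alpha$ and $\nu=m/\sin M\sigma$. The exponential in (\ref{Rbound}) is then the real number $e^{-2\pi m\cot M\sigma}$, so $\mathcal R\ge0$. For $M=1$ there is no second term, and $\Phi(E)\ge2\pi m-\alpha$, which suffices.

For $M\ge2$ the second term has $\vartheta=\pi-\alpha$ and $\nu=m\sin((M-1)\sigma)/\sin M\sigma$. Introduce the angles
\[
\varphi=\frac\pi2-(M-1)\sigma,\qquad \varphi'=\frac\pi2-\frac{M\alpha}2=\frac{N\varphi}{N+2},
\]
and put $u=\cot\varphi$, $u'=\cot\varphi'$ and $Y=2\pi m\sin\sigma\sin\varphi/\sin M\sigma$. Then
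\[
2\pi\nu e^{i(\pi/2-\sigma)}=2\pi im+uY-iY .
\]
The leading terms add up to $2\pi m$, as in (\ref{Phias}), and so
\[
\Phi(E)\ge(2m-1)\pi+\varphi'-\Arg(1-e^{-uY-iY}).
\]
It remains to show that the last argument is at most $\varphi'$, that is,
\beq\label{elem}
\cos Y+u'\sin Y\le e^{uY}.
\eeq
Since $\varphi-\varphi'=2\varphi'/N$ and $\sin\varphi'\ge2\varphi'/\pi$, we have
\[
u'-u=\frac{\sin(\varphi-\varphi')}{\sin\varphi\,\sin\varphi'}\le\frac{\sigma}{\sin\varphi}.
\]
Also $\sigma\le\pi/4$, so $\sin\sigma\ge0.9\,\sigma$. If $Y\le\pi$, then $\cos Y\le1-2Y^2/\pi^2$, and the right side of (\ref{elem}) exceeds the left by at least
\[
Y\Big[\frac2{\pi^2}(1+u^2)Y-(u'-u)\Big]\ge\frac{Y}{\sin\varphi}\Big(\frac4\pi\sin\sigma-\sigma\Big)>0 .
\]
If $Y\ge\pi$, then $u\ge\sin\sigma/\sin\varphi$ gives $u'\le3u$, and the left side is at most $1+3u\le e^{uY}$. This completes the induction and proves (\ref{level}).

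\section{Quantum statistical mechanics}\label{quantum}

The lower bound in (\ref{main}) is now immediate. Since $1\le1/\mu\le2$, the function $\exp(-\beta\Theta|\nu|^{1/\mu})$ is the characteristic function of a stable law, so its Fourier transform is non-negative~\cite{Feller}. By (\ref{level}) and Poisson summation,
\[
1+2Z\;\ge\sum_{m=-\infty}^\infty e^{-\beta\Theta|m|^{1/\mu}}\;\ge\int_{-\infty}^\infty d\nu\,e^{-\beta\Theta|\nu|^{1/\mu}}=2Z_{cl}.
\]

For the upper bound we work with the determinant rather than with individual levels. From (\ref{Zcl}) and (\ref{f}),
\beq\label{Lap}
-f_M'(\lambda)=\int_0^\infty d\beta\,e^{-\lambda\beta}\,(Z_{cl}-Z).
\eeq
A function on $\lambda>0$ is completely monotone if it is the Laplace transform of a positive measure. This property is preserved by sums, products and pointwise limits~\cite{Feller}. Since $f_M(\infty)=0$, the inequality $Z\le Z_{cl}$ holds at all temperatures if and only if $f_M$ is completely monotone.

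Let $1\le M\le K$. As $f_M$ is bounded and analytic in $|\arg\lambda|\le\alpha$, it is given on the positive axis by the Poisson formula for that sector, $f_M=\S[f_M(\omega\,\cdot)+f_M(\bar\omega\,\cdot)]$, where
\[
(\S f)(\lambda)=\int_{-\infty}^\infty du\,s(u)f(\lambda e^u),\qquad s(u)=\frac1{4\alpha\cosh(\pi u/2\alpha)} .
\]
The kernel $s$ is positive with total mass $\frac12$, so $\S$ preserves complete monotonicity. Take the logarithm of (\ref{fusion}). The terms in $\lambda^\mu$ cancel, leaving
\beq\label{rec}
f_M=\S(f_{M-1}+f_{M+1})+\S L_M,\qquad L_M=-\log\big(1-|W_M(\omega\lambda)|^{-2}\big).
\eeq
This way of inverting (\ref{fusion}) is familiar from the thermodynamic Bethe ansatz~\cite{DT}. The additional fact we need is that \emph{$\S L_M$ is completely monotone}.

To see this, note that each factor $(1+\lambda/E_n)^{-1}$ is the Laplace transform of an exponential distribution, and that $\sum1/E_n<\infty$. Hence for $\Re\lambda\ge0$
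\[
W_M(0)/W_M(\lambda)=\mathbb E\,e^{-\lambda X},
\]
with $X$ a positive random variable. Since $W_M(0)>1$ and $\alpha<\pi/2$, we may expand the logarithm:
\[
L_M(\lambda)=\sum_{r=1}^\infty\frac{W_M(0)^{-2r}}r\;\mathbb E\,\Re e^{-\lambda(\omega X_r+\bar\omega X_r')},
\]
where $X_r$ and $X_r'$ are independent sums of $r$ independent copies of $X$. Thus $L_M$ is a superposition, with a finite positive measure, of functions $\Re\exp(-\lambda\rho e^{i\chi})$ with $\rho>0$ and $|\chi|<\alpha$. For each of these a shift of contour gives
\[
\int du\,s(u)\Re\exp(-\lambda\rho e^{u+i\chi})=\int du\,\big[\Re s(u-i\chi)\big]\exp(-\lambda\rho e^u).
\]
Now $\Re s(u-i\chi)>0$ for $|\chi|<\alpha$, which proves the claim.

The chain (\ref{rec}) starts from $f_0=0$ and has to be closed at its other end. There are three cases.
\begin{itemize}
\item[(a)] If $N=2K+1$, then $f_{K+1}=f_K$, because (\ref{WD}) is even in $\delta$. We use (\ref{rec}) for $M\le K$.
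\item[(b)] If $2K\le N<2K+1$, we shall show that $f_K$ is completely monotone. We use (\ref{rec}) for $M\le K-1$.
\item[(c)] If $2K+1<N<2K+2$, we shall show that $\S f_{K+1}$ is completely monotone. We use (\ref{rec}) for $M\le K$.
\end{itemize}
In each case the remaining unknowns form a bounded vector $\mathbf f$ satisfying $\mathbf f=\S\mathcal I\,\mathbf f+\mathbf g$, where the entries of $\mathbf g$ are completely monotone. Here $\mathcal I$ is the adjacency matrix of a finite chain, with an extra 1 in the last diagonal position in case (a). Its spectral radius is less than 2, so $\mathbf f=\sum_{k\geq0}(\S\mathcal I)^k\mathbf g$ converges uniformly. Every $f_M$ with $M\le K$ is therefore completely monotone.

This already proves (\ref{main}) for odd $N$, which includes $p^2+ix^3$. For other $N$ it remains to establish the assertions in (b) and (c).

\section{Classical statistical mechanics}\label{classical}

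Let $J$ be the integer nearest to $N/2$, so that $J=K$ in case (b) and $J=K+1$ in case (c). Put $\gamma=\pi(N-2J)/2$, so that $|\gamma|<\pi/2$. The real half-axes then lie in the sectors where the two solutions defining $W_J$ decay, and on the real axis the potential is
\[
V(x)=e^{i\gamma\,{\rm sgn}\,x}|x|^N,\qquad \Re V\ge0 .
\]
Differentiating the Wronskian gives $W_J'/W_J=\int dx\,G_\lambda(x,x)$, where $G_\lambda$ is the Green function of $p^2+V+\lambda$. No boundary terms arise, because the normalization at infinity is independent of $\lambda$. The Feynman--Kac formula~\cite{Simon} extends to this $V$ by analyticity in the couplings on the two half-axes. After rescaling $x$ by $\sqrt\beta$ it gives
\begin{gather}
-f_J'(\lambda)=\int_0^\infty d\beta\,e^{-\lambda\beta}\Delta(\beta),\nonumber\\
\Delta(\beta)=\frac1{\sqrt{4\pi}}\,\mathbb E\,\Re\int_{-\infty}^\infty dx\,\big(e^{-gV(x)}-e^{-gU(x)}\big).\label{FK}
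\end{gather}
Here $g=\beta^{\pi/\alpha}$ and $U(x)=\langle V(x+b)\rangle$, where $b(t)$ is a Brownian bridge and $\langle\cdot\rangle$ is the average over $0\le t\le1$. The first term of $\Delta$ is (\ref{Zcl}) with $M=J$. By Jensen's inequality $\int|e^{-gU}|\,dx\le{\rm const}\cdot\beta^{-\mu}$ uniformly in $b$, which justifies the interchanges of integration here and below. We compare the two terms for an arbitrary continuous path $b$. Shifting $x$, we may assume $\langle b\rangle=0$.

In case (b), where $\gamma\ge0$, we show that
\beq\label{pathb}
\left|\int_{-\infty}^\infty dx\,e^{-gU}\right|\le\int_{-\infty}^\infty dx\,e^{-gV},
\eeq
so that $\Delta\ge0$. For $\gamma=0$ this is Jensen's inequality, as in Symanzik's proof. Let $\gamma>0$ and $\theta=\gamma/N$, so that $\theta<\pi/6$.

The potential continues to the lower half plane as $e^{i\gamma}x^N$, and $U/V\to1$ at infinity. We may therefore deform both integrals onto the rays $x=\pm re^{\mp i\theta}$. These form precisely the contour $\mathcal C$ of (\ref{Zcl}), on which $V=r^N$. With $P(t)=(1+te^{i\theta})^N$, we obtain
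\begin{gather*}
\int dx\,e^{-gU}=\int_0^\infty dr\,e^{-gr^N}\big(e^{-i\theta-R_+}+e^{i\theta-R_-}\big),\\
R_+=gr^N\langle P(b/r)-1\rangle,\qquad \overline{R_-}=gr^N\langle P(-b/r)-1\rangle .
\end{gather*}
It suffices to bound the modulus of the bracket by $2\cos\theta$. We shall deduce this from
\beq\label{two}
\Re R_\pm\ge0,\qquad \big|\arg(R_++\overline{R_-})\big|\le\frac\pi2-\theta,
\eeq
where the second condition is understood to allow the value zero.

For the first property, write $e^{-i\theta}+t=\rho e^{-i\chi}$, so that $\rho=\sin\theta/\sin\chi$ and $t=0$ corresponds to $\chi=\theta$. Then
\begin{gather*}
\Re P'=N\rho^{N-1}\cos(\gamma-(N-1)\chi),\\
\Re P''=N(N-1)\rho^{N-2}\cos(\gamma-(N-2)\chi).
\end{gather*}
Both are positive for $\chi\le2\theta$. For $2\theta\le\chi\le\pi-2\theta$ we have $\rho\le1/(2\cos\theta)\le\cos\theta$, so $|\Re P'|\le N\cos\theta$. For $\chi\ge\pi-2\theta$, $PT$ symmetry gives $\Re P'<0$. Hence $\Re P'-N\cos\theta$ has the sign of $t$, and $\Re P\ge1+Nt\cos\theta$ for all real $t$. Averaging gives $\Re R_\pm\ge0$.

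For the second, the even function $\Sigma(t)=P(t)+P(-t)-2$ has $\Sigma(0)=\Sigma'(0)=0$, and for $t>0$
\[
\Sigma''(t)=N(N-1)e^{2i\theta}B(te^{i\theta}),\qquad B(z)=(1+z)^{N-2}+(1-z)^{N-2}.
\]
In the first quadrant $|1-z|<|1+z|$. So $\arg B$ is a bounded harmonic function there, and differs from $(N-2)\arg(1+z)$ by less than $\pi/2$. On the positive real axis it lies in $[-\gamma,0]$. On the imaginary axis $B$ is real, so $\arg B$ is a multiple of $\pi$, which lies in $[0,(K-1)\pi]$ because $N-2<2K-1$. The harmonic measure of that axis at $te^{i\theta}$ is $2\theta/\pi$. Hence
\[
2\theta-\gamma\le\arg\Sigma''\le2K\theta .
\]
Now $(2K+1)\theta\le\pi/2$, since $N-2K<1$. Thus $\Sigma''$ lies in the convex cone $|\arg|\le\pi/2-\theta$. So do $\Sigma$ and $R_++\overline{R_-}=gr^N\langle\Sigma(b/r)\rangle$, which proves (\ref{two}).

Put $\kappa=e^{-\Re(R_++R_-)}$, $\eta=\Im(R_+-R_-)$ and $\tau=\min(|\eta|,2\theta)$. By (\ref{two}), $\kappa\le e^{-\tau\tan\theta}$ and $e^{-2\Re R_+}+e^{-2\Re R_-}\le1+\kappa^2$. Also $\cos(2\theta+\eta)\le\cos(2\theta-\tau)$. The squared modulus of the bracket is therefore at most
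\[
F(\tau)=1+e^{-2\tau\tan\theta}+2e^{-\tau\tan\theta}\cos(2\theta-\tau).
\]
The derivative $F'$ has the sign of $\sin(\theta-\tau)-e^{-\tau\tan\theta}\sin\theta$. This is negative for $\theta\le\tau\le2\theta$. For $\tau<\theta$ it is non-positive, since concavity of $\log\sin$ gives $\sin(\theta-\tau)\le e^{-\tau\cot\theta}\sin\theta$. So $F(\tau)\le F(0)=4\cos^2\theta$, which proves (\ref{pathb}).

In case (c), where $\gamma<0$, the contour $\mathcal C$ lies in the upper half plane, into which $U$ does not continue. However, we now need only $\S\Delta\ge0$, because $-(\S f_J)'$ is the Laplace transform of $\S\Delta$. With $r=e^{\pi u/\alpha}$, the operator $\S$ replaces each exponential $e^{-\zeta}$ in (\ref{FK}) by
\[
\int_0^\infty\frac{dr\;e^{-r\zeta}}{2\pi\sqrt r\,(1+r)}=\int_0^\infty\frac{dm(\kappa)}{\kappa+\zeta}.
\]
The measure $m$ is positive, because $r^{-1/2}(1+r)^{-1}$ is completely monotone. Writing $h(\zeta)=\Re(1/\zeta)$, it therefore suffices to prove that for all $\kappa>0$
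\beq\label{pathc}
\int_{-\infty}^\infty dx\,h(\kappa+U(x))\le\int_{-\infty}^\infty dx\,h(\kappa+V(x)).
\eeq
Complex conjugation reverses the sign of $\gamma$ and leaves (\ref{pathc}) unchanged, so we may take $0<\gamma<\pi/2$.

Both integrands are positive, and we compare their level sets. The region $h\ge\tau$ is the disc with diameter $[0,1/\tau]$. For $k>0$, the function $h(k+e^{i\gamma}w)$ decreases in $w\ge0$. Write $U=e^{i\gamma}U_++e^{-i\gamma}U_-$, where $U_\pm=\langle\max(\pm(x+b),0)^N\rangle$. Then $U_+$ is non-decreasing and $U_-$ is non-increasing.

For $0<\tau\le\max_xh(\kappa+U)$, let $[x_1,x_2]$ be the smallest interval containing the set where $h(\kappa+U)\ge\tau$, and let $2d(\tau)$ be its length. The disc is convex and symmetric about the real axis, so it contains
\beq\label{mid}
\kappa+\tfrac12\big[U(x_2)+\overline{U(x_1)}\big]=k(\tau)+e^{i\gamma}w,
\eeq
where
\begin{gather*}
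k(\tau)=\kappa+\cos\gamma\,[U_-(x_2)+U_+(x_1)],\\
2w=(U_+-U_-)(x_2)-(U_+-U_-)(x_1).
\end{gather*}
The increment of $|x|^N{\rm sgn}\,x$ over an interval of length $2d$ is at least $2d^N$, so $w\ge d^N$. The intervals shrink as $\tau$ grows, so $k(\tau)$ is non-decreasing.

The highest point of the disc is $k^0+e^{i\gamma}w^0$, with $k^0=(1-\cot\gamma)/2\tau$ and $w^0\ge w$. Join it to (\ref{mid}) by a segment and use the monotonicity in $w$. This gives
\beq\label{disc1}
h\big(k+e^{i\gamma}d(\tau)^N\big)\ge\tau
\eeq
for every $k$ in the closed interval between $k(\tau)$ and $\max(\kappa,k^0(\tau))$. One endpoint of this interval is non-decreasing in $\tau$ and the other is non-increasing. Any two of these intervals therefore meet, so they all contain a common point $k_*\ge\kappa$.

By (\ref{disc1}), $h(k_*+V(x))\ge\tau$ whenever $|x|\le d(\tau)$. Integrating over $\tau$ and then rescaling $x$,
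\[
\int dx\,h(\kappa+U)\le\int dx\,h(k_*+V)=\Big(\frac\kappa{k_*}\Big)^{1-1/N}\int dx\,h(\kappa+V).
\]
This proves (\ref{pathc}), and completes the proof of (\ref{main}).

\section{Discussion}\label{disc}

We have shown that the complex-contour integral of Jones and Moreira bounds the quantum partition function from above at every temperature, and never exceeds it by more than $\frac12$. The bounds are the same for the whole class (\ref{H}), however far the contour is from the real axis.

They are also sharp. On one side, $Z/Z_{cl}\to1$ as $T\to\infty$, and $Z_{cl}-Z\to0$ as $T\to0$. For the other, take $\epsilon=0$ and let $M\to\infty$. The potential tends to a square well, with $\Theta\to\pi^2/4$ and $E_n\to\pi^2(n+1)^2/4$, so (\ref{level}) is saturated. In this limit Poisson summation gives
\[
Z_{cl}-Z=\frac12-\sqrt{\frac{\pi T}\Theta}\;\sum_{m=1}^\infty e^{-\pi^2m^2T/\Theta},
\]
which tends to $\frac12$ at high temperature.

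The upper bound says that the quantum free energy is never below the classical one. Since the difference $Z_{cl}-Z$ has one sign, integrating (\ref{Lap}) over $\lambda$ gives its total size exactly:
\[
\int_0^\infty\frac{dT}T\,|Z_{cl}-Z|=\log W_M(0)=\log\frac{\sin[(M+1)\pi/(N+2)]}{\sin[\pi/(N+2)]} .
\]

The entropy $S$ and the specific heat $C$ involve derivatives of $Z$. The function $Z(s\beta)/Z_{cl}(\beta)-s^{-\mu}$ is analytic in $\Re s>\frac12$. By (\ref{main}) its modulus is at most 4 there, and at most $1/(2Z_{cl}(\beta))$ for real $s$. By Vitali's theorem it tends to zero at $s=1$, together with its derivatives, whenever $T/\Theta\to\infty$, however $M$ and $\epsilon$ vary. Hence the formulas of \cite{JM},
\[
S=\mu\,[\log(T/\Theta)+1]+\log\Gamma(1+\mu)+o(1),\qquad C=\mu+o(1),
\]
hold uniformly in $M$ and $\epsilon$. The single condition $T\gg\Theta$ thus guarantees classical behavior throughout the class.

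Our argument uses the homogeneity of the potential in (\ref{three}) and (\ref{fusion}). We leave open whether $Z\le Z_{cl}$ persists when lower-order terms are added and the spectrum remains real.

\end{document}
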